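\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Sharp uniqueness classes for the filtering equations with Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crisan and Pardoux proved that the Zakai equation has a unique measure valued solution when its coefficients are bounded and have more than $d/2+2$ bounded derivatives. We show that locally Lipschitz coefficients of linear growth suffice, even for signed measures and without any moment condition. For globally Lipschitz coefficients, uniqueness extends to time integrable solutions with values in the distributions of order $s$, for every $s<2\sqrt2-2$, and it fails at $s=2\sqrt2-2$. If the coefficients are only locally Lipschitz, or depend on the whole past of the observation, uniqueness holds for signed measures and can fail at every positive order.
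\end{abstract}

\section{Introduction}

In nonlinear filtering, a signal $X$ with values in $\R^d$ is accessible only through a second process $Y$, the observation. One looks for the conditional law of $X_t$ given the path of $Y$ up to time $t$. This law solves the Kushner--Stratonovich equation, and a random multiple of it solves the linear Zakai equation. These equations determine the filter only in a class of solutions where uniqueness holds. Our aim is to find how large that class can be.

We use the framework of Crisan and Pardoux \cite{CP}. There the coefficients depend on the observation, the noises are correlated, and the observation noise may degenerate. The equations are derived in \cite{CP} for locally Lipschitz coefficients of linear growth. Uniqueness, which is Theorem 5.5 of that paper, requires in addition their Assumption U: the coefficients are bounded, together with their derivatives in $x$ up to some order $n>d/2+2$. It holds among nonnegative solutions for which $\sup_t\mu_t(1)$ is square integrable.

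The proof in \cite{CP} extends the duality method of Bensoussan \cite{B} by means of a backward SPDE. Coghi and Gess \cite{CG} had used such a dual equation for stochastic Fokker--Planck equations. Xiong, Xu and Yang \cite{XXY} have recently adapted the method to unbounded random coefficients, for independent noises and under moment conditions on the solution. Bugini, Friz, L\^e and Zhang \cite{BFLZ} treat rough path versions of the equations under hypotheses which do not depend on $d$, with more than two derivatives on the correlation coefficient. Martingale problems \cite{KO,BKK,LH,KN} and superposition principles \cite{LSZ} require much less smoothness and cover many Lipschitz models. However, they represent the solution as a conditional law, so they apply only to nonnegative solutions. For signed solutions of related equations, see \cite{RV} and the discussion in \cite{CG}.

Call a distribution \emph{of order} $s\in[0,1)$ if it is bounded for the H\"older norm of exponent $s$. Order $0$ corresponds to finite signed measures. With Lipschitz coefficients, the Zakai equation makes sense at every order $s<1$. Our contributions are the following.

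\begin{itemize}
\item We remove Assumption U, the moment condition and the positivity of the solution. Uniqueness among signed measures holds under the hypotheses which serve to derive the equation (Theorem \ref{th:signed}).

\item For globally Lipschitz coefficients, possibly unbounded and degenerate, we prove uniqueness among time integrable solutions of order
\[ s<s_*:=2\sqrt2-2=0.828\ldots \]
in every dimension (Theorem \ref{th:dist}). The statement is false for $s=s_*$ as soon as $d\ge3$ (Theorem \ref{th:counter}).

\item We prove uniqueness among signed measures, and contraction in total variation, for adapted random coefficients which are locally Lipschitz in $x$. No continuity with respect to the observation is needed (Theorem \ref{th:random}).

\item Neither the first nor the third result extends to any order $s>0$ (Theorem \ref{th:counter}).
\end{itemize}

Here is the idea of the proof, which uses no dual equation. As in DiPerna and Lions \cite{DL} and Le Bris and Lions \cite{LL}, we mollify the solution and apply a convex function. For a measure, the resulting commutator $R$ is bounded in $L^1$ but need not be small, and It\^o's formula produces $R^2$. We replace the usual function $\sqrt{u^2+\varepsilon^2}$ by $\sqrt{u^2+\lambda^2}$, where $\lambda$ is a positive random field which nearly solves the equation. The error is then $R^2/\lambda$. The commutator at one scale is dominated by the solution at finer scales, so $\lambda$ can be built from fields which dominate those. This gives a recursive inequality with a square root gain, and $s_*$ is the order at which the recursion acquires a fixed point.

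Sections 2 and 3 give the framework and the notion of solution. Section 4 constructs the fields $\lambda$. Section 5 applies them to measures and Section 6 to distributions. The two uniqueness theorems for the filtering model are proved in Section 7, and the counterexamples in Section 8.

\section{Framework}

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\P)$ satisfying the usual conditions. The signal $X\in\R^d$ and the observation $Y\in\R^{d'}$ solve
\begin{equation}\label{XY}
\begin{split}
dX_t&=f(t,X_t,Y_t)\,dt+g(t,X_t,Y_t)\,dV_t+\bar g(t,X_t,Y_t)\,dW_t,\\
dY_t&=h(t,X_t,Y_t)\,dt+k(t,Y_t)\,dW_t,
\end{split}
\end{equation}
where $V$ and $W$ are independent Brownian motions, $W$ has dimension $m$, and
\[ h(t,x,y)=h_1(t,y)+k(t,y)h_2(t,x,y). \]
The coefficients are Borel. We write $(\cY_t)$ for the usual augmentation of the filtration of $Y$, and set
\[ Z_t=\exp\Big(-\int_0^th_2(r,X_r,Y_r)\cdot dW_r-\frac12\int_0^t|h_2(r,X_r,Y_r)|^2dr\Big). \]

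\medskip\noindent\textbf{Assumption E.} Uniformly in $t$, the functions $f,g,\bar g,h,h_1,k$ are locally Lipschitz in $(x,y)$, and these functions and $h_2$ grow at most linearly. The pair $(X_0,Y_0)$ is square integrable.

\medskip\noindent\textbf{Assumption M.} $\mathbb E[Z_T]=1$.

\medskip\noindent These are the standing assumptions of \cite{CP}. For distributions we shall strengthen the first.

\medskip\noindent\textbf{Assumption L.} Assumption E holds, with global Lipschitz constants.

\medskip Under $\tP=Z_T\cdot\P$, the process $\tW_t=W_t+\int_0^th_2(r,X_r,Y_r)\,dr$ is a Brownian motion on $[0,T]$, and
\begin{equation}\label{Yref}
dY_t=h_1(t,Y_t)\,dt+k(t,Y_t)\,d\tW_t .
\end{equation}

\section{The Filtering Equations}

Let $k^+$ be the Moore--Penrose inverse of $k$. The matrix $\Pi=k^+k$ is an orthogonal projection, $\Pi k^\top=k^\top$, and $\Pi\,d\tW=k^+(dY-h_1dt)$. Evaluate all coefficients at $(t,x,Y_t)$. Let $\sigma_1,\dots,\sigma_m$ be the columns of $\bar g\Pi$, and $\sigma_{m+1},\dots,\sigma_{\bar m}$ those of $\bar g(I-\Pi)$ and of $g$. Put
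\[ c=\Pi h_2=k^+(h-h_1),\qquad A_t\varphi=f\cdot\nabla\varphi+\frac12\sum_{p\le\bar m}\sigma_p\sigma_p^\top:D^2\varphi . \]
The Zakai equation reads
\begin{equation}\label{Zakai}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_r(A_r\varphi)\,dr+\sum_{p\le m}\int_0^t\mu_r(\sigma_p\cdot\nabla\varphi+c_p\varphi)\,d\tW^p_r .
\end{equation}
By \cite[Section 3]{CP}, under E and M it is satisfied by the unnormalized conditional distribution $\pi_t(\varphi)=\tE[Z_t^{-1}\varphi(X_t)\mid\cY_t]$, and the conditional law of $X_t$ is $\varsigma_t=\pi_t/\pi_t(1)$. We use nothing else from that paper.

We also consider \eqref{Zakai} for general random coefficients. This includes models which depend on the past of the observation.

\medskip\noindent\textbf{Assumption R.} The fields $f,\sigma_p,c_p$ are progressively measurable. Almost surely, they are bounded and Lipschitz in $x$ on each ball, and $(|f|+|\sigma|)/(1+|x|)$ is bounded. All these bounds are uniform in $t\le T$, but may depend on $\omega$.

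\medskip Assumption E does not imply R, because $k^+$ need not be locally bounded.

\paragraph{Notation.} Let $\|\varphi\|_0=\sup|\varphi|$, and for $0<s<1$ let
\[ \|\varphi\|_s=\sup|\varphi|+\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{|x-y|^s}. \]
For $0\le s<1$, $\cM_s$ is the space of distributions for which
\[ \|\mu\|_{-s}:=\sup\{|\mu(\varphi)|:\ \varphi\in C_c^\infty,\ \|\varphi\|_s\le1\}<\infty . \]
These spaces increase with $s$, and $\cM_0$ is the space of finite signed measures with its norm $\|\cdot\|_{TV}$. A compactly supported Lipschitz function is the $\|\cdot\|_s$--limit of its mollifications. Hence elements of $\cM_s$ act on such functions, in particular on those which appear in \eqref{Zakai}. We write $B_\varrho$ for the open ball of radius $\varrho$ centred at $0$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{definition}
A solution of order $s$ is an adapted process $\mu$, with weakly continuous paths in the space of distributions and $\mu_t\in\cM_s$ for a.e.\ $t$, such that for each $\varphi\in C_c^\infty$ the integrals in \eqref{Zakai} exist and \eqref{Zakai} holds. We say that
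\begin{itemize}
\item $\mu\in\mathcal U$ if $\sup_{t\le T}\|\mu_t\|_{TV}<\infty$ a.s.;
\item $\mu\in\mathcal V_s$ if $\tE\int_0^T\|\mu_t\|_{-s}\,dt<\infty$, and $\tE\sup_{t\le T}|\mu_t(\varphi)|<\infty$ for each $\varphi\in C_c^\infty$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:pi}
Under E and M, $\pi$ belongs to all these classes. Indeed, $\pi_t(1)=\tE[Z_T^{-1}\mid\cY_t]$ and $\tE[Z_T^{-1}|\log Z_T|]=\mathbb E|\log Z_T|<\infty$. Doob's $L\log L$ inequality gives $\tE\sup_t\pi_t(1)<\infty$.
\end{remark}

\section{The majorant approach to uniqueness}

In this section $\mu$ solves \eqref{Zakai} in one of two settings.

\medskip\noindent\textbf{Setting I.} A radius $\varrho_0$ is fixed. A deterministic constant bounds $\|\mu_t\|_{TV}$, as well as $f,\sigma,c$ and their Lipschitz constants on $B_{\varrho_0+20}$. Fields are considered only inside $B_{\varrho_0+11}$.

\medskip\noindent\textbf{Setting II.} Everything is deterministic and $m=0$. Uniformly in $t$, $f$ and $\sigma$ are globally Lipschitz with linear growth. Moreover $\mu_0=0$ and $\int_0^T\|\mu_t\|_{-s}\,dt<\infty$.

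\medskip The constants $C$ of this section depend only on the dimensions and on these bounds for the coefficients.

Let $\rho$ be the probability density proportional to $\exp(-1/(1-|x|^2))\mathbf 1_{B_1}(x)$. Let $\eta$ be a multiple of $\rho(\cdot/3)$ such that $\eta\ge\max(1,\rho)$ on $B_2$. Both kernels satisfy $|\nabla\kappa|+|D^2\kappa|\le C\kappa^{3/4}$. For any kernel $\kappa$ and integer $j\ge0$, let $\kappa_j=2^{jd}\kappa(2^j\cdot)$.

Put $c_p=0$ for $p>m$ and $b=f-\sum_pc_p\sigma_p$. Define $b^j=\rho_j*b$, $\sigma_p^j=\rho_j*\sigma_p$ and
\[ L_j=b^j\cdot\nabla+\frac12\sum_p\sigma^j_p(\sigma^j_p)^\top:D^2,\qquad G_{j,p}=\sigma_p^j\cdot\nabla . \]
The index $j=\infty$ refers to the unmollified coefficients, and a star denotes the formal adjoint.

\begin{definition}
A progressively measurable field $v$ has \emph{defect} $(R,S)$ at level $j$, where $R=(R^p)_{p\le\bar m}$, if for each $x$
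\begin{equation}\label{defect}
dv=\Big(L_j^*v+\sum_{p\le\bar m}G_{j,p}^*R^p+S\Big)dt+\sum_{p\le m}\big(G_{j,p}^*v+R^p\big)d\tW^p .
\end{equation}
The fields are smooth in $x$. On bounded sets, each $x$--derivative of $v,R,S$ is bounded uniformly in $(t,\omega)$, except that in Setting II the bounds for $R$ and $S$ need only be integrable in $t$.

A \emph{majorant} is a field $\lambda$, given with a defect $(R,S)$, which is bounded below by a positive constant on bounded sets. Its \emph{cost} for a weight $\chi\ge0$ is
\[ \cC_\chi(\lambda)=\tE\int\chi\,\lambda(0,\cdot)\,dx+\Big[\lambda+\frac{|R|^2}{\lambda}+S^+\Big]_\chi,\qquad\text{where}\quad [v]_\chi=\tE\int_0^T\!\!\int\chi|v|\,dx\,dt . \]
\end{definition}

When the weight is $\chi$, fields need only be defined on $\{\chi>0\}$. A defect is not unique: for $p>m$, any part $R'$ of $R^p$ may be removed if $G_{j,p}^*R'$ is added to $S$. The cost is positively homogeneous and subadditive, because $|R|^2/\lambda$ is. Every positive smooth function $\phi(x)$ is a majorant, with $R^p=-\mathbf 1_{p\le m}G_{j,p}^*\phi$ and $S=-L_j^*\phi-\sum_pG_{j,p}^*R^p$. In Setting I the constant $1$ has cost at most $C(1+T)2^j$ on a ball. In Setting II, $e^{-\langle x\rangle}$ has finite cost for every bounded weight.

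We first compute the effect of a convolution. Let $j\le l\le\infty$, $\kappa\in\{\rho,\eta\}$ and
\[ K=\kappa_j(x-y),\qquad\delta_p=\sigma_p^l(y)-\sigma_p^j(x),\qquad\delta_0=b^l(y)-b^j(x). \]
With all derivatives taken in $x$, define the kernels
\begin{align*}
P_p&=-\dv(K\delta_p),\\
Q&=-\dv(K\delta_0)+\sum_{p=1}^{\bar m}\Big(\dv\big(K(\delta_p\cdot\nabla)\sigma_p^j\big)+\frac12D^2:(K\delta_p\delta_p^\top)\Big),
\end{align*}
and denote the associated integral operators by the same letters. Substituting $\sigma_p^l(y)=\sigma_p^j(x)+\delta_p$ and $b^l(y)=b^j(x)+\delta_0$ gives
\begin{equation}\label{comm}
\begin{split}
\kappa_j*G_{l,p}^*v&=G_{j,p}^*(\kappa_j*v)+P_pv,\\
\kappa_j*L_l^*v&=L_j^*(\kappa_j*v)+\sum_pG_{j,p}^*P_pv+Qv .
\end{split}
\end{equation}
Hence, if $v$ has defect $(R,S)$ at level $l$, then $\kappa_j*v$ has at level $j$ the defect
\begin{equation}\label{convdefect}
\Big((\kappa_j*R^p+P_pv)_p,\ \ \kappa_j*S+\sum_pP_pR^p+Qv\Big).
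\end{equation}
On the support of $K$ we have $|D_x^i\delta_p|\le C2^{j(i-1)}$ for $0\le i\le3$. Therefore
\begin{equation}\label{kernel}
\begin{gathered}
|P_p|+|Q|\le C(\kappa^{3/4})_j(x-y),\\
|\nabla_yP_p|+|\nabla_yQ|+2^{-j}|\nabla_y\nabla_xP_p|\le C2^{j(d+1)} .
\end{gathered}
\end{equation}

\begin{lemma}\label{le:conv}
Let $\lambda$ be a majorant at level $l\ge j$, and $\chi'(y)=\sup\{\chi(x):|x-y|\le3\cdot2^{-j}\}$. Then $\eta_j*\lambda$ is a majorant at level $j$, and $\cC_\chi(\eta_j*\lambda)\le C\,\cC_{\chi'}(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{kernel} and the Cauchy--Schwarz inequality,
\[ \frac{|\eta_j*R^p+P_p\lambda|^2}{\eta_j*\lambda}\le2\,\eta_j*\frac{|R|^2}\lambda+C(\eta^{1/2})_j*\lambda . \]
The second component of \eqref{convdefect} is at most $\eta_j*S^++C(\eta^{3/4})_j*(|R|+\lambda)$, and $|R|\le\lambda+|R|^2/\lambda$. Integrate these bounds against $\chi$.
\end{proof}

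\begin{lemma}\label{le:chain}
Let $u$ have defect $(R_u,S_u)$, and let $\lambda$ be a majorant at the same level, with defect $(R_\lambda,S_\lambda)$. Then $F=\sqrt{u^2+\lambda^2}$ is a majorant, with a defect satisfying
\begin{equation}\label{chain}
R_F=\frac{uR_u+\lambda R_\lambda}{F},\qquad
S_F\le\frac{uS_u}{F}+\frac{\lambda^2|R_u|^2}{F^3}+S_\lambda^++\frac{|R_\lambda|^2}{\lambda}.
\end{equation}
Consequently,
\begin{equation}\label{chaincost}
\cC_\chi(F)\le C\Big(\cC_\chi(\lambda)+\tE\int\chi|u(0,\cdot)|\,dx+\Big[|u|+|S_u|+\frac{|R_u|^2}F\Big]_\chi\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $U=(u,\lambda)$, $R^p=(R_u^p,R_\lambda^p)$ and $S=(S_u,S_\lambda)$. Let $F',F''$ be the derivatives of the Euclidean norm at $U$. Since $F'U=F$ and $F''U=0$, every smooth vector field $G$ satisfies
\[ G^*F=F'G^*U,\qquad G^*(F'R)=F'G^*R+F''(G^*U,R). \]
Drop the level from the notation. We have $L=\frac12\sum_pG_p^2+G_0$ for a smooth vector field $G_0$, so $L^*F=F'L^*U+\frac12\sum_pF''(G_p^*U,G_p^*U)$. It\^o's formula at a fixed $x$ now gives \eqref{defect} for $F$, with $R_F^p=F'R^p$ and
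\[ S_F=F'S+\frac12\sum_{p\le\bar m}F''(R^p,R^p)-\frac12\sum_{p>m}F''(G_p^*U+R^p,G_p^*U+R^p). \]
The last sum is nonnegative, and $\sum_pF''(R^p,R^p)=|\lambda R_u-uR_\lambda|^2/F^3$. This proves \eqref{chain}. For \eqref{chaincost}, note also that $|R_F|^2\le|R_u|^2+|R_\lambda|^2$.
\end{proof}

We now turn to the mollified solution $u_j=\rho_j*\mu$. Equation \eqref{Zakai} says that $\mu$ has defect $(c\mu,0)$ at level $\infty$, in the weak sense. By \eqref{convdefect}, with $\kappa=\rho$ and $l=\infty$, $u_j$ has at level $j$ the defect $R_j^p(x)=\mu(\psi_x^p)$, $S_j(x)=\mu(\psi_x^0)$, where
\begin{equation}\label{psi}
\psi_x^p(y)=\rho_j(x-y)c_p(y)+P_p(x,y),\qquad\psi_x^0(y)=\sum_pP_p(x,y)c_p(y)+Q(x,y).
\end{equation}

\begin{lemma}\label{le:dec}
There is a decomposition $R_j=\sum_{l\ge j}R_{jl}$ such that
\[ |R_{jl}|+2^{-j}|\nabla R_{jl}|\le C2^{j-l}\,\eta_j*|u_l| . \]
Moreover $|S_j|\le C\sum_{l\ge j}2^{j-l}\,\eta_j*|u_l|$.
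\end{lemma}

\begin{proof}
Let $\psi$ be one of $\psi_x^p$, $\psi_x^0$, $2^{-j}\nabla_x\psi_x^p$. It is supported within distance $2^{-j}$ of $x$, and by \eqref{kernel} its Lipschitz constant is at most $C2^{j(d+1)}$. Put $\psi_j=\rho_{j+1}*\psi$, and $\psi_l=(\rho_{l+1}-\rho_{l-1})*\psi$ for $l>j$. Then $|\psi_l|\le C2^{j-l}\eta_j(x-\cdot)$. The sum $\sum_{l=j}^N\rho_l*\psi_l$ telescopes to $\rho_N*\rho_{N+1}*\psi$, which converges to $\psi$ for $\|\cdot\|_s$. Hence $\mu(\psi)=\sum_{l\ge j}\int u_l\psi_l$, and we take for $R_{jl}$ the terms of this series.
\end{proof}

The quantity which we shall estimate is
\[ \Gamma_j(\chi)=\inf\{\cC_\chi(\lambda):\ \lambda\text{ is a majorant at level }j,\ \lambda\ge|u_j|\}. \]
For $N\ge j-1$, write $R_j^{\le N}=\sum_{l=j}^NR_{jl}$ and $R_j^{>N}=R_j-R_j^{\le N}$.

\begin{proposition}\label{pr:key}
Let $N\ge j$ and $\varepsilon>0$, and suppose that $\Gamma_l(\chi')$ and $[u_l]_{\chi'}$ are finite for $j\le l\le N$. There is a majorant $\lambda$ at level $j$ such that
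\[ \cC_\chi(\lambda)+\Big[\frac{|R_j^{\le N}|^2}{\lambda}\Big]_\chi\le\varepsilon+C\sum_{l=j}^N2^{j-l}\big(\Gamma_l(\chi')\,[u_l]_{\chi'}\big)^{1/2}. \]
\end{proposition}

\begin{proof}
Take majorants $\lambda_l\ge|u_l|$ and numbers $\theta_l>0$, and let $\lambda=\sum_{l=j}^N2^{j-l}\theta_l\,\eta_j*\lambda_l$. By the Cauchy--Schwarz inequality and Lemma \ref{le:dec},
\[ \frac{|R_j^{\le N}|^2}{\lambda}\le\sum_{l=j}^N\frac{|R_{jl}|^2}{2^{j-l}\theta_l\,\eta_j*\lambda_l}\le C\sum_{l=j}^N2^{j-l}\theta_l^{-1}\,\eta_j*|u_l| . \]
With Lemma \ref{le:conv}, the quantity to be estimated is at most $C\sum_l2^{j-l}(\theta_l\,\cC_{\chi'}(\lambda_l)+\theta_l^{-1}[u_l]_{\chi'})$. Optimize over $\lambda_l$ and $\theta_l$.
\end{proof}

\section{A Kato inequality for signed measures}

In this section constants may also depend on $T$, on $\varrho_0$ and on the bound for $\|\mu_t\|_{TV}$. They never depend on $j$. The weight $\mathbf 1_{B_\varrho}$ is denoted simply by $\varrho$.

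\begin{proposition}\label{pr:dom}
In Setting I, for each $j$ there is a majorant $\bar\lambda_j$ at level $j$ such that $\bar\lambda_j\ge|R_j|$ on $B_{\varrho_0}$ and $\cC_{\varrho_0}(\bar\lambda_j)\le C$.
\end{proposition}

\begin{proof}
We have $\|u_j\|_{L^1}\le C$ and $|u_j|\le C2^{jd}$. By Lemma \ref{le:dec}, the fields $R_j$, $S_j$ and $2^{-j}\nabla R_j$ are bounded in $L^1$.

\emph{Step 1: a crude bound.} Let $\zeta\in C_c^\infty(B_{\varrho_0+11})$ be nonnegative and equal to $1$ on $B_{\varrho_0+10}$. Write $du_j=a\,dt+\beta\cdot d\tW$. By \eqref{Zakai}, $\int\zeta(|a|+|\Delta u_j|)\le C4^j$. Define $H$ by $H''(u)=(1+u^2)^{-1/2}$ and $H(0)=H'(0)=0$. Then $|H'(u_j)|\le C(j+1)$ and $0\le H(u_j)\le C(j+1)|u_j|$. It\^o's formula and an integration by parts give
\begin{align*}
\frac12\big[H''(u_j)|\beta|^2\big]_\zeta&\le\tE\int\zeta H(u_j(T,\cdot))+\big[H'(u_j)a\big]_\zeta,\\
\int\zeta H''(u_j)|\nabla u_j|^2&=\int\big(H(u_j)\Delta\zeta-\zeta H'(u_j)\Delta u_j\big).
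\end{align*}
Both right hand sides are at most $C(j+1)4^j$. For $p\le m$ we have $R_j^p=\beta^p-G_{j,p}^*u_j$, so the same bound holds for $[\,|R_j^p|^2(1+u_j^2)^{-1/2}]_\zeta$. For $p>m$ we move $R_j^p$ into $S_j$, which adds at most $C2^j$ to the $L^1$ norm of the latter. Then \eqref{chaincost} with $\lambda=1$ yields
\begin{equation}\label{crude}
\Gamma_j(\varrho_0+10)\le C(j+1)4^j .
\end{equation}

\emph{Step 2: iteration.} Let $N=(d+2)j$. Since $\eta_j*|u_l|\le C2^{jd}$, we have $|R_j^{>N}|\le C2^{-j}$. The constant majorant $2^{-j}$ has bounded cost. Add it to the majorant of Proposition \ref{pr:key} and apply \eqref{chaincost}. For $\varrho\le\varrho_0+7$ this gives
\begin{equation}\label{recI}
\Gamma_j(\varrho)\le C\Big(1+\sum_{l=j}^{(d+2)j}2^{j-l}\,\Gamma_l(\varrho+3\cdot2^{-j})^{1/2}\Big).
\end{equation}
By \eqref{crude} and \eqref{recI}, $\Gamma_j(\varrho_0+7)\le C(j+1)^22^j\le C2^{3j/2}$. Define
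\[ \Lambda_J(\varrho)=1+\sup_{j\ge J}2^{-3(j-J)/2}\,\Gamma_j(\varrho). \]
Then $\Lambda_J(\varrho_0+7)\le C2^{3J/2}$, and \eqref{recI} gives $\Lambda_J(\varrho)\le C\Lambda_J(\varrho+3\cdot2^{-J})^{1/2}$. Iterate this $J$ times, starting from $\varrho=\varrho_0+3$. As $3J2^{-J}\le2$, we obtain
\[ \Gamma_J(\varrho_0+3)\le C^2\big(C2^{3J/2}\big)^{2^{-J}}, \]
which is bounded in $J$.

So there are majorants $\lambda_l\ge|u_l|$ of bounded cost on $B_{\varrho_0+3}$. By Lemmas \ref{le:conv} and \ref{le:dec}, a fixed multiple of $2^{-j}+\sum_{l=j}^{(d+2)j}2^{j-l}\eta_j*\lambda_l$ has the required properties.
\end{proof}

We deduce an analogue of Kato's inequality \cite{K}.

\begin{proposition}\label{pr:kato}
In Setting I, for $t\le T$ and $0\le\varphi\in C_c^\infty(B_{\varrho_0})$,
\[ \tE|\mu_t|(\varphi)\le\tE|\mu_0|(\varphi)+\tE\int_0^t|\mu_r|(A_r\varphi)\,dr . \]
\end{proposition}

\begin{proof}
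Let $0<\theta<1$, $u=u_j$, $\lambda=\theta\bar\lambda_j$ and $F=\sqrt{u^2+\lambda^2}$. With $\mu=\mu^+-\mu^-$ the Jordan decomposition, set
\[ w=\rho_j*|\mu|,\qquad v=\eta_j*|\mu|,\qquad e=\min(\eta_j*\mu^+,\eta_j*\mu^-). \]
Up to an arbitrarily small mass, $\mu^+$ and $\mu^-$ are carried by disjoint compact sets. Hence, for each $(t,\omega)$, $\int e\,dx\to0$ as $j\to\infty$. This convergence is bounded.

Let $\epsilon(x)\in\{-1,1\}$ be the sign of $\eta_j*\mu(x)$. Then
\begin{equation}\label{sign}
\big|\,|\mu|(\psi)-\epsilon(x)\mu(\psi)\big|\le2e(x)\qquad\text{whenever }|\psi|\le\eta_j(x-\cdot).
\end{equation}
In particular $0\le w-\epsilon u\le2e$. Together with $|u|\le w$, this gives
\[ |F-w|\le\lambda+2e,\qquad|\epsilon-u/F|\,w\le\frac{F-\epsilon u}F\,(F+2e)\le\lambda+6e . \]
By \eqref{kernel}, \eqref{psi} and H\"older's inequality, $|R_j|+|S_j|\le Cw^{3/4}v^{1/4}\le C\sqrt{wv}$. Therefore
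\begin{equation}\label{lin}
|\epsilon-u/F|\,(|R_j|+|S_j|)\le C\sqrt{(\lambda+e)v}.
\end{equation}
We claim that also
\begin{equation}\label{quad}
\frac{\lambda^2|R_j|^2}{F^3}\le C\sqrt{\lambda v}+C\theta^{-1}\sqrt{ev}.
\end{equation}
Where $w\le2|u|$, this follows from $|R_j|^2\le CF^{3/2}v^{1/2}$. Elsewhere $w\le4e$, and the left hand side is at most $|R_j|^2/\lambda\le|R_j|/\theta\le C\theta^{-1}\sqrt{ev}$.

Now integrate equation \eqref{defect} for $F$ against $\varphi$, take expectations, and use \eqref{chain}. By \eqref{sign} and \eqref{lin}, we may replace $uR_j^p/F$ and $uS_j/F$ by $|\mu|(\psi_x^p)$ and $|\mu|(\psi_x^0)$. Since $\cC_{\varrho_0}(\lambda)\le C\theta$ and $\|v\|_{L^1}\le C$, all the errors, including \eqref{quad}, add up to at most $C_\varphi\sqrt\theta+o(1)$ as $j\to\infty$. Thus
\begin{align*}
\tE\int(w_t-w_0)\varphi\,dx\le{}&\tE\int_0^t\!\!\int\Big(wL_j\varphi+\sum_p|\mu|(\psi_x^p)\,G_{j,p}\varphi+|\mu|(\psi_x^0)\,\varphi\Big)dx\,dr\\
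&+C_\varphi\sqrt\theta+o(1).
\end{align*}
By \eqref{comm}, applied to the measures $|\mu_r|$ and $c_p|\mu_r|$, the inner integral equals $|\mu_r|(A_r(\rho_j*\varphi))$. Let $j\to\infty$, and then $\theta\to0$.
\end{proof}

\begin{theorem}\label{th:random}
Under Assumption R, every solution $\mu\in\mathcal U$ of \eqref{Zakai} satisfies
\[ \tE\|\mu_t\|_{TV}\le\tE\|\mu_0\|_{TV},\qquad t\le T. \]
In particular, two solutions in $\mathcal U$ with the same initial value are indistinguishable.
\end{theorem}

\begin{proof}
Let $\tau$ be the infimum of the times at which $\|\mu_t\|_{TV}$ or $\sup_x(|f|+|\sigma|)/(1+|x|)$ exceeds $N$. Let $\tau'$ be the infimum of the times at which the supremum or the Lipschitz constant of a coefficient on $B_{\varrho_0+20}$ exceeds $N'$. The total variation is lower semicontinuous in $t$, so $\mathbf 1_{\{\|\mu_0\|_{TV}\le N\}}\mu_{t\wedge\tau\wedge\tau'}$ has norm at most $N$. This process is a solution in Setting I, for the coefficients multiplied by $\mathbf 1_{\{t<\tau\wedge\tau'\}}$.

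Apply Proposition \ref{pr:kato} to $\varphi=\zeta(\cdot/\varrho_0)$, where $\varrho_0\ge1$, $\zeta\in C_c^\infty(B_1;[0,1])$ and $\zeta=1$ on $B_{1/2}$. Before $\tau$ we have $|A\varphi|\le C_N\mathbf 1_{\{|x|\ge\varrho_0/2\}}$, with $C_N$ independent of $\varrho_0$ and $N'$. Let $N'\to\infty$ and then $\varrho_0\to\infty$, by dominated convergence. Finally let $N\to\infty$, by Fatou's lemma. Uniqueness follows by linearity.
\end{proof}

\section{The Fokker--Planck equation in spaces of distributions}

\begin{proposition}\label{pr:FP}
In Setting II, if $s<s_*$, then $\mu=0$.
\end{proposition}

\begin{proof}
We may assume $s>1/2$. Put $\alpha=1-s$ and $\chi=\langle x\rangle^{-1}$, so that $\chi'\le C\chi$. Write $\Gamma_j=\Gamma_j(\chi)$ and $M_j=[u_j]_\chi$. Constants $C_0,C_1,C_2$ will be independent of $\mu$ and $T$, while $C$ may depend on them. Since $\|\rho_l*\varphi\|_s\le C2^{sl}\|\varphi\|_0$,
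\[ M_l\le\int_0^T\|u_l\|_{L^1}\,dt\le C2^{sl}. \]

Move $R_j^{>N}$ into $S_j$, which is allowed since $m=0$. As $\chi|\sigma^j|$ and $\nabla\sigma^j$ are bounded, Lemma \ref{le:dec} shows that this adds at most $C2^j\sum_{l>N}2^{j-l}2^{sl}\le C2^{2j-\alpha N}$ to $[S_j]_\chi$. Then \eqref{chaincost} gives, for $N\ge j-1$,
\begin{equation}\label{recII}
\Gamma_j\le C_0\sum_{l\ge j}2^{j-l}M_l+C_0\sum_{l=j}^N2^{j-l}\sqrt{\Gamma_lM_l}+C2^{2j-\alpha N}.
\end{equation}
Indeed, for $N=j-1$ we use $\lambda=\varepsilon e^{-\langle x\rangle}$ and let $\varepsilon\to0$. This shows that all the $\Gamma_l$ are finite. For $N\ge j$ we can then use Proposition \ref{pr:key}.

Call $\beta$ \emph{admissible} if $\Gamma_j=O(2^{(1+\beta)j})$. The choice $N=j-1$ shows that $s$ is admissible. If $\beta$ is admissible, then by \eqref{recII}
\begin{equation}\label{beta}
2^{-j}\Gamma_j\le C\Big(2^{-\alpha j}+\sum_{l=j}^N2^{(\beta-\alpha)l/2}+2^{j-\alpha N}\Big).
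\end{equation}
When $\alpha<\beta\le s$, take $N=\lfloor2j/(\beta+\alpha)\rfloor$. We find that $\beta'=(\beta-\alpha)/(\beta+\alpha)$ is admissible. Since $\beta+\alpha\le1$,
\[ \beta-\beta'=\frac{\beta^2-s\beta+\alpha}{\beta+\alpha}\ge1-s-\frac{s^2}4>0 . \]
The last inequality is exactly the condition $s<2\sqrt2-2$. After finitely many steps we conclude that $\alpha$ is admissible. One more step, with $\beta$ slightly larger than $\alpha$, shows that $\alpha/2$ is admissible. Letting $N\to\infty$ in \eqref{beta} with $\beta=\alpha/2$, we get
\[ \Lambda:=\sup_j2^{-(1-\alpha/4)j}\,\Gamma_j<\infty . \]

Next let $\lambda\ge|u_l|$ be a majorant of finite cost. Test \eqref{defect} with $\varphi=\chi\,\zeta(\cdot/\varrho)$, where $\zeta$ is the cutoff used in Theorem \ref{th:random}. By linear growth, $|L_l\varphi|+|G_{l,p}\varphi|$ is bounded by a multiple of $\chi$, uniformly in $l$ and $\varrho\ge1$. Letting $\varrho\to\infty$ gives $\int\chi\lambda(t,\cdot)\le C_1\cC_\chi(\lambda)$ for every $t$. Hence $M_l\le C_1T\,\Gamma_l$.

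Insert this in \eqref{recII} and let $N\to\infty$. We obtain $\Lambda\le C_2(T+\sqrt T)\Lambda$. If $T$ is small, then $\Lambda=0$, so every $u_l$ vanishes and $\mu=0$. The smallness required does not depend on $\mu$, and the general case follows by subdividing $[0,T]$.
\end{proof}

\section{Uniqueness for the filtering equations}

We return to the model \eqref{XY}. As in the martingale problem approach \cite{KO,KN}, we pass to the forward equation of the pair $(X,Y)$, weighted by functionals of the past observation. Let $\mathcal L_t$ be the generator of \eqref{XY} on $\R^{d+d'}$. Call $\phi(x,y)=\varphi(x)\psi(y)$ a \emph{product} if $\varphi,\psi\in C_c^\infty$. Products span a dense subspace of $C_c^\infty(\R^{d+d'})$.

\begin{lemma}\label{le:mart}
If $\mu$ solves \eqref{Zakai} and $\phi$ is a product, then
\[ N_t^\phi=\mu_t(\phi(\cdot,Y_t))-\int_0^t\mu_r(\mathcal L_r\phi(\cdot,Y_r))\,dr \]
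is a local martingale under $\tP$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\mu_t(\varphi)\psi(Y_t)$, using \eqref{Yref}. Since $\Pi k^\top=k^\top$, the covariation of the two factors has density $\mu_t\big(\nabla\varphi\cdot\bar gk^\top\nabla\psi+\varphi\,(h-h_1)\cdot\nabla\psi\big)$. Adding the drifts of the two factors gives $\mu_t(\mathcal L_t\phi(\cdot,Y_t))$.
\end{proof}

In the next two proofs, a \emph{cylinder functional} of a path $y$ is $\Theta(y)=\prod_{i=0}^q\psi_i(y_{t_i})$, where $0=t_0<\dots<t_q\le T$ and $\psi_i\in C_c^\infty$. If $\mu$ is $(\cY_t)$--adapted and $t>0$, then by left continuity $\mu_t(\varphi)$ is a.s.\ a Borel function of $(Y_r)_{r\le t}$.

\begin{theorem}\label{th:dist}
Under Assumptions L and M, let $0\le s<2\sqrt2-2$. Two $(\cY_t)$--adapted solutions of \eqref{Zakai} in $\mathcal V_s$ with the same initial value are indistinguishable. In particular, $\pi$ is the only such solution starting from $\pi_0$.
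\end{theorem}

\begin{proof}
Let $\mu$ be the difference of the two solutions. For a cylinder functional $\Theta$ and $t\ge t_q$, set
\[ \nu_t^\Theta(\phi)=\tE\big[\Theta(Y)\,\mu_t(\phi(\cdot,Y_t))\big]. \]
This is defined for every $t$ when $\phi$ is a product. For a.e.\ $t$ it defines an element of $\cM_s(\R^{d+d'})$, of norm at most $\|\Theta\|_\infty\tE\|\mu_t\|_{-s}$. The function $\mathcal L_r\phi$ is Lipschitz and compactly supported, uniformly in $r$. Hence $\sup_t|N_t^\phi|$ is integrable and $N^\phi$ is a martingale. So, for products,
\begin{equation}\label{forward}
\nu_t^\Theta(\phi)=\nu_{t_q}^\Theta(\phi)+\int_{t_q}^t\nu_r^\Theta(\mathcal L_r\phi)\,dr,\qquad t\ge t_q .
\end{equation}

We show by induction on $q$ that $\nu_t^\Theta$ vanishes on products for all $t\ge t_q$. It does so at $t=t_q$: for $q=0$ because $\mu_0=0$, and for $q\ge1$ by the induction hypothesis, after absorbing $\psi_q$ into $\phi$. By density, the distribution $\int_{t_q}^t\mathcal L_r^*\nu_r^\Theta\,dr$ then equals $\nu_t^\Theta$ for a.e.\ $t$. It is therefore a solution in Setting II on $[t_q,T]$, and it vanishes by Proposition \ref{pr:FP}. This completes the induction.

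By the monotone class theorem, $\mu_t(\varphi)=0$ a.s.\ for each $t$ and $\varphi$. Continuity gives $\mu=0$. The last assertion follows from Remark \ref{rem:pi}.
\end{proof}

\begin{theorem}\label{th:signed}
Under Assumptions E and M, two $(\cY_t)$--adapted solutions of \eqref{Zakai} in $\mathcal U$ with the same initial value are indistinguishable. In particular, $\pi$ is the only such solution starting from $\pi_0$.
\end{theorem}

\begin{proof}
Let $\mu$ be the difference, and $\tau=T\wedge\inf\{t:\|\mu_t\|_{TV}>n\}$. By lower semicontinuity, $\|\mu_{t\wedge\tau}\|_{TV}\le n$. Since $\mu$ may have no moments, we continue it after $\tau$ by the diffusion itself. For a path $y$, let $\P^{r,x,y}$ be the law of a pair $(X',Y')$ such that $Y'=y$ on $[0,r]$, and which solves \eqref{XY} on $[r,T]$ starting from $(x,y_r)$. For bounded Borel $\Theta$ and $\phi$, define
\[ \nu_t^\Theta(\phi)=\tE\int\mu_{t\wedge\tau}(dx)\,\mathbb E^{t\wedge\tau,x,Y}\big[\Theta(Y')\phi(X_t',Y_t')\big]. \]
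This is a signed measure of total variation at most $n\|\Theta\|_\infty$.

If $\Theta$ is a cylinder functional, then \eqref{forward} holds. For the contribution of $\{\tau\le t_q\}$, this is Dynkin's formula between $t_q$ and $t$. On $\{\tau>t_q\}$ we have $\Theta(Y')=\Theta(Y)$. There we use the bounded martingale $N^\phi_{\cdot\wedge\tau}$ between $t_q$ and $t\wedge\tau$, and Dynkin's formula between $t\wedge\tau$ and $t$.

The induction of the previous proof now applies, with the deterministic case of Theorem \ref{th:random} in place of Proposition \ref{pr:FP}. Thus $\nu_T^\Theta=0$ for all cylinder functionals, and hence for all bounded Borel $\Theta$.

It remains to discard the contribution of $\{\tau<T\}$. This event is a.s.\ equal to $\{Y\in\mathsf B\}$ for a Borel set $\mathsf B\subset C([0,T];\R^{d'})$. Let $\mathbb Q^{r,y}$ be the law of the path which equals $y$ on $[0,r]$ and then solves \eqref{Yref}. By the strong Markov property of $Y$ under $\tP$, we have $\mathbb Q^{\tau,Y}(\mathsf B)=1$ a.s.\ on $\{\tau<T\}$.

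For every $x$, the law of $Y'$ under $\P^{r,x,y}$ is absolutely continuous with respect to $\mathbb Q^{r,y}$. To see this, apply Girsanov's theorem up to the time at which $\int|h_2|^2dt$ reaches a level $N$. Under the new, equivalent, probability, $Y'$ agrees up to that time with a solution of \eqref{Yref}. That time exceeds $T$ for $N$ large, a.s., and the claim follows.

Consequently, a.s.\ on $\{\tau<T\}$, $\P^{\tau,x,Y}(Y'\in\mathsf B)=1$ for all $x$. Replacing $\Theta$ by $\Theta\mathbf 1_{\mathsf B^c}$, we obtain
\[ \tE\big[\Theta(Y)\,\mu_T(\varphi)\,\mathbf 1_{\{\tau=T\}}\big]=0 \]
for all bounded Borel $\Theta$. So $\mu_T=0$ a.s.\ on $\{\tau=T\}$. Let $n\to\infty$, and note that $T$ may be replaced by any earlier time.
\end{proof}

\begin{corollary}
Under Assumptions E and M, let $\varsigma'$ be a weakly continuous $(\cY_t)$--adapted process of signed measures, with $\varsigma'_0=\varsigma_0$, $\varsigma'_t(1)=1$ and $\sup_t\|\varsigma_t'\|_{TV}<\infty$ a.s. Suppose that $H_t=\varsigma_t'(c)$ is defined and a.s.\ square integrable in time, and that $\varsigma'$ solves the Kushner--Stratonovich equation
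\[ d\varsigma'_t(\varphi)=\varsigma'_t(A_t\varphi)\,dt+\sum_{p\le m}\varsigma_t'\big(\sigma_p\cdot\nabla\varphi+(c_p-H_t^p)\varphi\big)(d\tW_t^p-H_t^p\,dt),\qquad\varphi\in C_c^\infty. \]
Then $\varsigma'=\varsigma$.
\end{corollary}

\begin{proof}
Let $J$ be the stochastic exponential of $\int H\cdot d\tW$. It is $(\cY_t)$--adapted because $H=\Pi H$. By It\^o's formula, $J\varsigma'$ is a solution of \eqref{Zakai} in $\mathcal U$. Hence $J\varsigma'=\pi$, and $J=\pi(1)$.
\end{proof}

\section{Non-uniqueness beyond the thresholds}

Take $T=1$, $h_1=h_2=0$, $k=1$ and $Y=W$, so that Assumption M holds and $\tP=\P$. We say that $\mu$ is \emph{bounded in} $\cM_s$ if $\|\mu_t\|_{-s}$ is bounded by a deterministic constant.

\begin{theorem}\label{th:counter}
In each of the following cases there are bounded coefficients $f,g,\bar g$ and a nonzero $(\cY_t)$--adapted solution $\mu$ of \eqref{Zakai} with $\mu_0=0$.
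\begin{enumerate}
\item[(a)] Assumption L holds, $d\ge3$ is arbitrary, and $\mu\in\mathcal V_{s_*}$.
\item[(b)] Assumption L holds, $s\in(s_*,1)$ is given, $d$ is large enough, and $\mu$ is bounded in $\cM_s$.
\item[(c)] Assumption R holds, with $(\cY_t)$--adapted coefficients and a deterministic global Lipschitz constant, $s\in(0,1)$ is given, $d$ is large enough, and $\mu$ is bounded in $\cM_s$.
\item[(d)] Assumption E holds, $d\ge4$ is arbitrary, and $\mu$ is bounded in $\cM_s$ for every $s\in(0,1)$.
\end{enumerate}
\end{theorem}

The solutions come down from infinite frequency, one Fourier mode at a time. Transfers between modes in alternating directions are classical in counterexamples to unique continuation, see Miller \cite{M}. Inverse cascades have recently been used to prove non-uniqueness for other equations \cite{CoP,CL}.

\begin{proof}
We construct complex solutions on $\T^2\times\R^D$, where $\T=\R/2\pi\mathbb Z$. This suffices. If $\iota:\T^2\to\R^3$ is a smooth embedding, the image of a solution under $\iota\times\mathrm{id}$ solves the equation in which the $\T^2$ components of $\sigma_p$ and $f$ are replaced by $D\iota\,\sigma_p$ and $D\iota\,f+\frac12\sum_pD^2\iota(\sigma_p,\sigma_p)$. We extend the coefficients off the surface by the nearest point projection and a cutoff, and take the real or the imaginary part of the solution. All the required properties are preserved. The dimension can be increased by adding constant coordinates.

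We use the normalized $L^2(\T^2)$ norm. By Jackson's approximation theorem,
\begin{equation}\label{jackson}
\|U\|_{-s}\le CN^{-s}\|U\|_{L^2}\quad\text{if all frequencies of $U$ have modulus at least }N .
\end{equation}

\emph{One transfer.} Let $x_{[n]}$ be $x_1$ for odd $n$ and $x_2$ for even $n$. Given positive integers $\xi_n$ with $\xi_{n+1}\ge4\xi_n$, put
\[ e_n=\exp\big(i\xi_nx_{[n]}+i\xi_{n-1}x_{[n+1]}\big),\qquad\vartheta_n=(\xi_{n+1}-\xi_{n-1})x_{[n+1]}, \]
so that $e_n=e_{n+1}e^{-i\vartheta_n}$. Transfer $n$ consists of two phases, each of length $\tau_n$.

In the first phase the coefficients point along the axis $x_{[n]}$ and depend on $x$ only through $\vartheta_n$. They will be chosen so that $e_{n+1}$ evolves into $e_{n+1}\Phi_t(\vartheta_n)$, with $|\Phi_t|\le1$. Let $\gamma_n(t)$ be the coefficient of $e^{-i\vartheta}$ in $\Phi_t$, and $\gamma_n$ its final value.

In the second phase $A=\delta_n^2\partial_{[n+1]}^2$. Every mode present other than $e_n$ has frequency at least $\xi_{n+1}/2$ in $x_{[n+1]}$, in modulus. Hence the transfer turns $e_{n+1}$ into $\gamma_n\exp(-\delta_n^2\tau_n\xi_{n-1}^2)\,e_n$, plus a remainder of $L^2$ norm at most
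\[ \varepsilon_n=\exp(-\delta_n^2\tau_n\xi_{n+1}^2/4). \]
Every phase will act, on each line parallel to one axis, as a heat flow or a translation. It is therefore a contraction in $L^2$.

\emph{The cascade.} Perform the transfers in the order $\dots,n+1,n,\dots,n_0$, on disjoint time intervals which accumulate at a time $u$ from the right. The coefficients vanish outside these intervals. Suppose that we have amplitudes such that
\begin{equation}\label{amp}
a_n=\gamma_ne^{-\delta_n^2\tau_n\xi_{n-1}^2}a_{n+1},\qquad|a_n|\to\infty,\qquad|a_{n+1}|\le\xi_n^C,\qquad\sum_n\xi_n^C\varepsilon_n<\infty .
\end{equation}
Let $\bar\mu_t=0$ for $t\le u$. From the end of transfer $n+1$ to the end of transfer $n$, let $\bar\mu$ be the solution issued from $a_{n+1}e_{n+1}$. After transfer $n_0$, let $\bar\mu=a_{n_0}e_{n_0}$. Let $\mu^u$ be the sum of $\bar\mu$ and of the solutions issued from the remainders dropped at the end of each transfer.

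By \eqref{amp}, $\mu_t^u-\bar\mu_t$ is bounded in $L^2$ and tends to $0$ as $t\downarrow u$. So $\mu^u$ solves the equation for $t>u$, and it is nonzero because $|a_n|\to\infty$. During its $n$th stage, $\bar\mu$ has the single frequency $\xi_n$ in $x_{[n]}$, a variable on which the coefficients do not depend. For smooth $\varphi$, repeated integration by parts in that variable shows that $\bar\mu_t(\varphi)$, $\bar\mu_t(A_t\varphi)$ and $\bar\mu_t(\sigma_p\cdot\nabla\varphi)$ are bounded by a fixed $C^K$ norm of $\varphi$, up to a constant, and tend to $0$ as $t\downarrow u$. Hence $\mu^u$ is a solution on the whole of $[0,1]$.

In cases (a)--(c), $n_0$ is large and the $\tau_n$ are powers of $2$, with $\tau_{n+1}\le\tau_n/4$ and $\tau_{n_0}\le1/8$. For $u\in[0,1/2)$, let $I_n(u)=[q\tau_n,(q+1)\tau_n)$, $q\in\mathbb Z$, be the interval which contains $u$. We perform transfer $n$ on $[(q+2)\tau_n,(q+4)\tau_n)$. It then starts after transfer $n+1$ has ended, and ends by the time $u+4\tau_n$. In these cases we shall have $|\gamma_n(t)|\le C/\xi_{n+1}$, and $|a_n|\le\bar a_n$ with $\bar a_n$ deterministic and independent of $u$. By \eqref{jackson},
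\begin{equation}\label{profile}
\|\mu_t^u\|_{-s}\le\Psi(t-u),\qquad\Psi=C+C\sum_n\bar a_{n+1}\,\xi_{n+1}^{-s}\,\mathbf 1_{(0,4\tau_n]} .
\end{equation}

\emph{Case (a).} Let $\mathsf b=2+\sqrt2$ and $\xi_n=\lceil\exp(\mathsf b^n-n)\rceil$. For $0\le\epsilon<1/2$, let $\delta_n=\xi_n^{-\epsilon}$, and choose $\tau_n$ so that $1\le\delta_n^2\tau_n\xi_n^2<2$. In the first phase take $\bar g=0$ and
\[ A=\delta_n^2\big(1+\xi_{n+1}^{-1}\cos\vartheta_n\big)\partial_{[n]}^2 . \]
The square root of this coefficient is bounded and Lipschitz, uniformly in $n$. Counting time from the start of the phase, $\Phi_t(\vartheta)=\exp(-t\delta_n^2\xi_n^2(1+\xi_{n+1}^{-1}\cos\vartheta))$. Thus $|\gamma_n(t)|\le C/\xi_{n+1}$ and $|\gamma_n|\ge1/(C\xi_{n+1})$.

Define $a_n$ by $a_{n_0}=1$ and the recursion in \eqref{amp}, and let $\bar a_n=|a_n|$. Then $\bar a_{n+1}\le C^n\xi_{n_0+1}\cdots\xi_{n+1}$ and $\varepsilon_n\le\exp(-\xi_{n+1}^2/(4\xi_n^2))$, so \eqref{amp} holds. Moreover,
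\[ \log\big(\tau_n\bar a_{n+1}\xi_{n+1}^{-s}\big)\le\mathsf b^{n+1}\Big(\frac{\mathsf b}{\mathsf b-1}-\frac{2-2\epsilon}{\mathsf b}-s\Big)-\frac{n^2}2+O(n). \]
Since $\mathsf b/(\mathsf b-1)-2/\mathsf b=2\sqrt2-2$, the function $\Psi$ is locally integrable when $s\ge s_*+2\epsilon/\mathsf b$. The choice $\epsilon=0$, $u=0$, $D=0$ proves (a).

\emph{Case (b).} Take $\epsilon>0$ with $s\ge s_*+2\epsilon/\mathsf b$. We run the cascades for all $u$ together, at different points of $\R^D$. Let $\mathbf d_i(u)\in\{0,1\}^D$ be the $i$th block of $D$ binary digits of $u$, and $z(u)=\sum_{i\ge1}3^{-i}\mathbf d_i(u)$. For $u\ne u'$, let $n\ge n_0$ be the first index with $I_n(u)\ne I_n(u')$. Considering the first block in which $u$ and $u'$ differ, we find
\[ |z(u)-z(u')|\ge\tau_n^{2/D}/6 . \]
The transfers of index less than $n$ are the same for $u$ and $u'$, so their coefficients differ by at most $C\delta_n$. For $D$ large, $\delta_n\le C\tau_n^{2/D}$.

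Hence, assigning to $(x,z(u))$ the coefficients of the cascade $u$ at $x$, we obtain functions which are Lipschitz in $(x,z)$, uniformly in $t$. We extend their components to $\T^2\times\R^D$ by McShane's formula and truncate them. The infimum in that formula may be taken over a countable set, so measurability is preserved. The $\R^D$ components of the coefficients are set to zero. By Fubini's theorem,
\[ \mu_t=\int_0^{1/2}\mu_t^u\otimes\delta_{z(u)}\,du \]
is a solution, and by \eqref{profile} it is bounded in $\cM_s$. As $z$ is Borel and injective, $\mu=0$ would force $\mu_t^u(\varphi)=0$ for a.e.\ $u$, all rational $t$ and all trigonometric monomials $\varphi$. So $\mu\ne0$.

\emph{Case (c).} Choose $\mathsf b\ge4$ and $\epsilon>0$ with $4\epsilon+1/(\mathsf b-1)<s$. Let $\xi_n=\lceil\exp(\mathsf b^n)\rceil$ and $\delta_n=\xi_{n+1}^{-\epsilon}$, and choose $\tau_n$ so that $1\le\tau_n\xi_{n+1}^{2-4\epsilon}<2$. Then $\varepsilon_n\le\exp(-\xi_{n+1}^{2\epsilon}/4)$ and $\delta_n^2\tau_n\xi_{n-1}^2\le1$.

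In the first phase of transfer $n$, let $\Delta_t$ be the increment of $W$ since the start of the phase, stopped when it reaches $\pm\xi_{n+1}^{-1}$. Let $\mathsf s_n\in\{-1,1\}$ be the sign of its final value. Take $f=g=0$. Until $\Delta$ stops, let $\bar g$ have the component
\[ \mathsf s_{n+1}\,\xi_{n+1}^{-1}\sin\vartheta_n \]
along $x_{[n]}$, and afterwards let $\bar g=0$. This coefficient is adapted and $1$--Lipschitz. The solution is transported by a shear, so that $\Phi_t(\vartheta)=\exp(-i\,\mathsf s_{n+1}\xi_n\xi_{n+1}^{-1}\Delta_t\sin\vartheta)$. With $J_1$ the Bessel function, which is odd and has positive derivative on $[0,1]$,
\[ \gamma_n(t)=J_1(\mathsf s_{n+1}\xi_n\xi_{n+1}^{-1}\Delta_t),\qquad\gamma_n=\mathsf s_{n+1}\mathsf s_n\,p_n\bar\gamma_n,\qquad\bar\gamma_n=J_1(\xi_n\xi_{n+1}^{-2}). \]
Here $p_n\in[0,1]$, and $p_n=1$ if $\Delta$ has stopped during the phase. The exit time has mean $\xi_{n+1}^{-2}$, so $\P(p_n<1)\le\xi_{n+1}^{-4\epsilon}$.

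Define $\bar a_n$ by $\bar a_{n_0}=1$ and the recursion in \eqref{amp} with $\bar\gamma_n$ in place of $\gamma_n$. Then $\bar a_n\to\infty$ and
\[ \bar a_{n+1}\le C^n\prod_{i=n_0}^n\frac{\xi_{i+1}^2}{\xi_i}\le C^n\,\xi_{n+1}^{2+1/(\mathsf b-1)} . \]
Set $a_n=\mathsf s_n\bar a_n\prod_{i\ge n}p_i$. This variable is known at the end of transfer $n$, and it satisfies the recursion with $\gamma_n$. By the Borel--Cantelli lemma, for each $u$, a.s.\ $|a_n|=\bar a_n$ for large $n$. So \eqref{amp} holds. Finally,
\[ \tau_n\bar a_{n+1}\xi_{n+1}^{-s}\le C^n\xi_{n+1}^{4\epsilon+1/(\mathsf b-1)-s} \]
is summable, and $\Psi$ is locally integrable.

We superpose the cascades as in (b), using the stochastic Fubini theorem for bounded integrands. The only change is that transfer $n-1$ may use opposite signs for $u$ and $u'$. The coefficients thus differ by at most $C(\delta_n+\xi_n^{-1})$, which is again at most $C\tau_n^{2/D}$ for $D$ large.

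\emph{Case (d).} Take $D=1$, $u=0$ and $n_0=1$. Transfer $n$ occupies $[2^{-n},2^{1-n})$, with $\tau_n=2^{-n}/3$, and begins with an additional phase in which $A=\partial_z^2$. Let $\zeta_n(z)=\zeta(z-n)$, where $0\le\zeta\in C_c^\infty(\R)$ is nonzero. The additional phase turns $\zeta_{n+1}$ into a smooth function $\tilde\zeta_n$ which is positive everywhere.

Choose $1\le a_n\uparrow\infty$ so that $a_n\zeta_n\le e^{-1}J_1(1)\,a_{n+1}\tilde\zeta_n$. Then choose $\xi_0=4$, $\xi_n\ge\max(\xi_{n-1}^2,a_{n+1}^n)$, and $\delta_n$ with $\delta_n^2\tau_n\xi_n^2=1$. The relation
\[ J_1(\beta_n)\,e^{-\xi_{n-1}^2/\xi_n^2}\,a_{n+1}\tilde\zeta_n=a_n\zeta_n \]
defines a smooth function $\beta_n:\R\to[0,1]$ with the same support as $\zeta_n$. In the phase which produces $\Phi$, take no noise and the drift
\[ (\xi_n\tau_n)^{-1}\beta_n(z)\sin\vartheta_n\ \partial_{[n]}. \]
Then $\gamma_n=J_1(\beta_n(z))$. So transfer $n$ turns $a_{n+1}\zeta_{n+1}e_{n+1}$ into $a_n\zeta_ne_n$, plus a remainder of norm at most $Ca_{n+1}\varepsilon_n\le C\xi_ne^{-\xi_n^2/4}$ in $L^1(\R;L^2(\T^2))$. All phases are contractions in this norm, and the cascade construction applies with it in place of $L^2$.

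The coefficients are bounded. They are locally Lipschitz uniformly in $t$, because a bounded set meets only finitely many supports of the $\beta_n$. By \eqref{jackson}, during transfer $n$ we have $\|\bar\mu_t\|_{-s}\le Ca_{n+1}\xi_n^{-s}\le C\xi_n^{1/n-s}$. This is bounded in $n$ for every $s>0$.
\end{proof}

\begin{remark}
For $d\ge3$, Theorems \ref{th:dist} and \ref{th:counter}(a) show that uniqueness holds in $\mathcal V_s$ for all models satisfying L and M if and only if $s<2\sqrt2-2$. We do not know whether a larger order is possible when $d\le2$. In (b) and (c) the dimension depends on $s$, and we have not determined the thresholds for those two questions in a fixed dimension.
\end{remark}

\end{document}
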